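\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathfrak B}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\YY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\qtr}{\mathfrak{qtr}}
\newcommand{\tr}{\mathfrak{tr}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Chen ranks of the pure virtual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F14, 20F36; Secondary 13D40, 17B70}
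\keywords{Chen group, virtual braid, Alexander invariant, resonance variety, Yang--Baxter equation}

\begin{abstract}
We give closed formulas for the Chen ranks of the pure virtual braid groups and of their upper triangular subgroups, in every degree and for any number of strands. This solves a problem of Suciu and Wang. We also determine the first resonance varieties of these groups. The groups are not $1$-formal on four or more strands, but a Cayley transform identifies their Alexander invariants, near the trivial character, with the linearized ones.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, with derived series $G\supseteq G'\supseteq G''\supseteq\cdots$. The Chen rank $\theta_k(G)$ is the rank of the $k$-th lower central series quotient of $G/G''$. Chen \cite{Ch} computed these numbers for free groups. They were later found for the pure braid groups by Cohen--Suciu \cite{CS1}, for the pure welded braid groups and large $k$ by Cohen--Schenck \cite{CSch}, and for the upper McCool groups by Suciu--Wang \cite{SW3}. In this paper, we treat the virtual members of this family.

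The pure virtual braid group $vP_n$ comes from Kauffman's theory of virtual knots. By work of Bardakov \cite{Ba}, it has generators $g_{ij}$, $1\le i\ne j\le n$, and relations
\begin{equation}\label{eq:pres}
g_{ij}g_{ik}g_{jk}=g_{jk}g_{ik}g_{ij},\qquad g_{ij}g_{kl}=g_{kl}g_{ij},
\end{equation}
where different letters denote different indices. The upper triangular subgroup $vP_n^+$ is presented by the $g_{ij}$ with $i<j$ and those relations \eqref{eq:pres} which involve only them. These are the quasitriangular and triangular groups which Bartholdi--Enriquez--Etingof--Rains \cite{BEER} attach to the Yang--Baxter equation. Their lower central series ranks are known from \cite{BEER} and Lee \cite{Lee}.

Much less is known about their Chen ranks. Suciu--Wang \cite{SW2,SW1} computed them for $vP_3$, and for $vP_n^+$ with small $n$. In \cite[\S4.5]{SW1}, they pose the problem of finding closed formulas for both families, and call it ``a very challenging undertaking.'' Our first two theorems solve this problem. We set $\binom{a}{b}=0$ for $0\le a<b$.

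\begin{theo}\label{thm:A}
For all $n\ge2$ and $k\ge2$,
\[
\theta_k(vP_n^+)=\binom n2\left[\binom{n+k-3}{n-2}-1\right]
+\binom n3\frac{(k-1)(k-4)}2+\binom n4(2k-3)\binom{k-1}2 .
\]
\end{theo}

\begin{theo}\label{thm:B}
For all $n\ge2$ and $k\ge2$,
\[
\theta_k(vP_n)=n(n-1)\binom{n+k-2}{n-1}-(k+1)\binom n2+\alpha_k\binom n3+\beta_k\binom n4,
\]
where
\begin{align*}
\alpha_k&=\binom{k+3}5+\binom{k+2}4+\binom{k+1}3-2k+1,\\
\beta_k&=3\binom{k-1}4+24\binom{k-1}3+18\binom{k-1}2+6(k+1)\quad\text{for }k\ge6,
\end{align*}
and $(\beta_2,\beta_3,\beta_4,\beta_5)=(0,28,129,259)$.
\end{theo}

\begin{example}
The first few values are as follows.
\[
\begin{array}{c|rrrrr}
k&2&3&4&5&6\\ \hline
\theta_k(vP_5^+)&20&95&265&570&1050\\
\theta_k(vP_4)&30&164&495&1051&1987\\
\theta_k(vP_5)&70&500&1685&3655&7035
\end{array}
\]
For $k\le3$, Chen ranks coincide with lower central series ranks. The entries in the first two columns agree with those obtained from \cite{BEER,Lee}.
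\end{example}

The first resonance variety $\RR^1(G)$ consists of $0$ and the classes $a\in H^1(G;\C)$ such that $a\cup b=0$ for some $b\notin\C a$. We identify $H^1(vP_n;\C)$ with $\C^{n(n-1)}$, with coordinates $r_{ij}$, and $H^1(vP_n^+;\C)$ with the subspace $r_{ij}=-r_{ji}$. Consider the following subvarieties.
\begin{itemize}
\item $L_{ij}$ is the $n$-dimensional subspace given by $r_{ik}=r_{kj}=-r_{jk}=-r_{ki}$ and $r_{kl}=0$, for all $k,l\notin\{i,j\}$. Its intersection with $H^1(vP_n^+;\C)$ is $L_{ij}^+$.
\item $\Delta_{ijk}$ is the $6$-dimensional coordinate subspace on the indices $i,j,k$.
\item $Q_{ij|kl}$ is the $5$-dimensional subspace on the indices $i,j,k,l$ given by
\[
r_{ik}=r_{kj}=r_{jl}=r_{li}=-r_{ki}=-r_{jk}=-r_{lj}=-r_{il}.
\]
\item $\TT_{ijkl}$ is the copy, on the indices $i,j,k,l$, of the nonlinear variety $\RR^1(vP_4^+)$ found in \cite{SW2}.
\end{itemize}

\begin{theo}\label{thm:C}
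For $n\ge4$,
\begin{align*}
\RR^1(vP_n^+)&=\bigcup L^+_{ij}\ \cup\ \bigcup\TT_{ijkl},\\
\RR^1(vP_n)&=\bigcup L_{ij}\ \cup\ \bigcup\Delta_{ijk}\ \cup\ \bigcup Q_{ij|kl}\ \cup\ \bigcup\TT_{ijkl}.
\end{align*}
Let $G$ be either group, and let $\lambda\colon G\to\C^*$ be a character whose values $\lambda_{ij}$ on the generators differ from $-1$. Then $H_1(G;\C_\lambda)\ne0$ if and only if the point with coordinates $(\lambda_{ij}-1)/(\lambda_{ij}+1)$ lies in $\RR^1(G)$.
\end{theo}

The known formulas for Chen ranks in terms of resonance \cite{CSch,AFRS} require a $1$-formal group whose resonance components are isotropic, projectively disjoint, and reduced. The groups $vP_n$ and $vP_n^+$ are not $1$-formal for $n\ge4$, see \cite{BEER,SW2}. The other three conditions fail for $vP_4$ as well, see Remark \ref{rem:fail}.

In Section \ref{sec:prelim}, we replace $1$-formality by a rational change of coordinates on the character torus. In Section \ref{sec:five}, we show that the part of the Alexander invariant which involves five or more strands is detected by the subspaces $L_{ij}$. The case of four strands is exceptional, and occupies Sections \ref{sec:four} and \ref{sec:kernel}. The theorems are deduced in Section \ref{sec:proofs}.

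\section{Preliminaries}\label{sec:prelim}

\subsection{Linearized Alexander invariant}
Let $V$ be a finite-dimensional complex vector space, and let $S=\Sym V$. Write $b_v=1\otimes v\in S\otimes V$, an element of degree one. Define the $S$-linear map $\partial\colon S\otimes V\to S$ by $\partial b_v=v$. The kernel of $\partial$ is generated by the elements
\[
[v,w]=v\,b_w-w\,b_v ,
\]
whose linear span we identify with $\bigwedge^2V$. Let $\g$ be the Lie algebra generated by $V$ with quadratic relations $K\subseteq\bigwedge^2V$. Its linearized Alexander invariant is the graded $S$-module
\[
\B(\g)=\ker\partial/SK\cong\g'/\g'',
\]
see Papadima--Suciu \cite{PS}. With our grading, it is generated in degree two. Hilbert series are taken in the variable $t$. We abbreviate $\Hilb\B(\g)$ to $H(\g)$, and put
\[
x=t/(1-t),\qquad\text{so that}\qquad x^j=\textstyle\sum_{k\ge1}\binom{k-1}{j-1}t^k .
\]

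We will use two identities in $S\otimes V$:
\begin{align}
u[v,w]&=v[u,w]-w[u,v],\label{eq:jac}\\
ss'[\ell,\ell']&=\ell\ell'[s,s']+s\ell\,[s',\ell']-s'\ell'\,[s,\ell].\label{eq:swap}
\end{align}
By \eqref{eq:jac}, we have $u[v,w]=v[u,w]$ in $\B(\g)$ if $u$ commutes with $v$, and $u[v,w]=0$ if $u$ commutes with both $v$ and $w$.

\subsection{Alexander invariant and resonance}
Let $G$ have a finite presentation with generators $g_1,\dots,g_N$ and $m$ relators, all in the commutator subgroup of the free group. Let $\Lambda=\C[\lambda_1^{\pm1},\dots,\lambda_N^{\pm1}]$, with augmentation ideal $J$. The Alexander invariant $B=(G'/G'')\otimes\C$ is the middle homology of the complex
\begin{equation}\label{eq:fox}
\Lambda^m\xrightarrow{\ d_2\ }\Lambda^N\xrightarrow{\ d_1\ }\Lambda,
\end{equation}
where $d_1(e_i)=\lambda_i-1$, and $d_2$ is the matrix of abelianized Fox derivatives. By a theorem of Massey \cite{Ma}, $\theta_k(G)=\dim J^{k-2}B/J^{k-1}B$ for $k\ge2$.

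Let $V=H_1(G;\C)$, with basis $r_1,\dots,r_N$ given by the generators. The holonomy Lie algebra $\g$ of $G$ is generated by $V$, and its relations are the quadratic parts of the relators. Away from the origin, $\RR^1(G)$ is the support of $\B(\g)$, see Matei--Suciu \cite{MS}.

\subsection{A Cayley transform}
In general, one only has $\theta_k(G)\le\dim\B(\g)_k$, with equality for $1$-formal groups \cite{PS}. The shape of the relations \eqref{eq:pres} gives equality for a different reason.

\begin{prop}\label{prop:cayley}
Suppose that each defining relation of $G$ has the form $g_ag_b=g_bg_a$ or $g_ag_bg_c=g_cg_bg_a$. Then $\theta_k(G)=\dim\B(\g)_k$ for all $k\ge2$. Moreover, a character $\lambda$ with all $\lambda_i\ne-1$ satisfies $H_1(G;\C_\lambda)\ne0$ if and only if $\bigl((\lambda_i-1)/(\lambda_i+1)\bigr)_i\in\RR^1(G)$.
\end{prop}

\begin{proof}
The substitution $\lambda_i=(1+r_i)/(1-r_i)$ identifies $\Lambda$, with all $1+\lambda_i$ inverted, and $S$, with all $1-r_i^2$ inverted. Put $e_i=2b_i/(1-r_i)$, where $b_i=b_{r_i}$. Then $d_1$ becomes $\partial$. The two kinds of relation give the following columns of $d_2$:
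\[
(1-\lambda_b)e_a+(\lambda_a-1)e_b=\frac{4\,[r_a,r_b]}{(1-r_a)(1-r_b)},
\]
and
\begin{align*}
&(1-\lambda_b\lambda_c)e_a+(\lambda_a-\lambda_c)e_b+(\lambda_a\lambda_b-1)e_c\\
&\qquad=\frac{4\bigl(-(r_b+r_c)b_a+(r_a-r_c)b_b+(r_a+r_b)b_c\bigr)}{(1-r_a)(1-r_b)(1-r_c)}\\
&\qquad=\frac{4\bigl([r_a,r_b]+[r_a,r_c]+[r_b,r_c]\bigr)}{(1-r_a)(1-r_b)(1-r_c)} .
\end{align*}
Up to units, these are the relations of $\g$. So the localization of \eqref{eq:fox} is isomorphic to that of the linear complex $S^m\to S\otimes V\to S$, whose middle homology is $\B(\g)$. The ideal $J$ corresponds to $(r_1,\dots,r_N)$, and Massey's theorem gives the first assertion. The second follows by specializing the two complexes, since $\partial$ is locally a split surjection away from the origin. At the trivial character, both conditions hold.
\end{proof}

The holonomy Lie algebra $\qtr_n$ of $vP_n$ has generators $r_{ij}$ and relations
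\begin{equation}\label{eq:cybe}
[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0,\qquad [r_{ij},r_{kl}]=0 .
\end{equation}
That of $vP_n^+$ is the quotient $\tr_n$ in which $r_{ji}=-r_{ij}$. We view $r_{ij}$ as an oriented edge on the vertex set $[n]=\{1,\dots,n\}$. Thus disjoint edges commute, and each triangle which is not cyclically oriented carries a Yang--Baxter relation.

We take two computations from Suciu--Wang \cite{SW2}, see also \cite[Table 2]{SW1}:
\begin{align*}
\theta_k(vP_3)&=\tbinom{k+3}5+\tbinom{k+2}4+\tbinom{k+1}3+6\tbinom k2+k-2,\\
\theta_k(vP_4^+)&=k^3-1+\tbinom k2 .
\end{align*}
For $k=2$, these are the evident counts $15-6$ and $15-7$. The algebra $\qtr_2$ is free on two generators, and $\tr_3$ has three generators and one relation. Together with Proposition \ref{prop:cayley}, this gives
\begin{equation}\label{eq:small}
\begin{gathered}
H(\tr_2)=0,\qquad H(\tr_3)=2x^2+x^3,\qquad H(\tr_4)=8x^2+13x^3+6x^4,\\
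H(\qtr_2)=x^2,\qquad H(\qtr_3)=10x^2+15x^3+10x^4+5x^5+x^6-tx .
\end{gathered}
\end{equation}

\section{Five or more strands}\label{sec:five}

In this section, $\g_n$ denotes either $\qtr_n$ or $\tr_n$. All terms of a relation \eqref{eq:cybe} involve the same vertices. Hence $\B(\g_n)=\bigoplus_{I\subseteq[n]}\B^I$ as a vector space, where $\B^I$ is spanned by the monomial multiples of brackets which involve exactly the vertices in $I$. The space $\B^I$ depends only on $m=|I|$, and $\B^{[m]}$ is a submodule of $\B(\g_m)$. If $c_m$ denotes its Hilbert series, then
\begin{equation}\label{eq:cross}
H(\g_n)=\sum_{m\ge2}\binom nm c_m .
\end{equation}

We compare $\B^{[m]}$ with a sum of local modules, one for each $L_{ij}$. This is the strategy used for arrangements in \cite{CS2}, and for isotropic resonance components in \cite{CSch}. Commuting edges are handled one monomial at a time, as for right-angled Artin groups \cite{PS2}.

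Let $\mathfrak f$ be the Lie algebra with generators $w,w',z_3,\dots,z_m$ and relations $[z_k,z_l]=0$. The assignment
\[
r_{12}\mapsto w,\quad r_{21}\mapsto w',\quad r_{1k},r_{k2}\mapsto z_k,\quad r_{2k},r_{k1}\mapsto-z_k,\quad r_{kl}\mapsto0\qquad(k,l\ge3)
\]
respects \eqref{eq:cybe}. For $\tr_m$, we put $w'=-w$. We obtain a surjection $\pi_{12}\colon\B(\g_m)\to\B(\mathfrak f)$, whose target has support $L_{12}$, respectively $L_{12}^+$. Define $\pi_{ij}$ by permuting the indices.

\begin{prop}\label{prop:five}
For $m\ge5$, the map $\bigoplus_{i<j}\pi_{ij}$ is injective on $\B^{[m]}$, and
\[
c_m=m(m-1)\,x^{m-1}(1+x)\ \text{ for }\qtr_m,\qquad c_m=\tbinom m2x^{m-1}\ \text{ for }\tr_m .
\]
\end{prop}

\begin{proof}
We give the argument for $\qtr_m$. For $\tr_m$, one ignores orientations. Let $\nu$ be a monomial in the edges which involves all $m$ vertices. For edges $e,f$ dividing $\nu$, put $\{e,f\}_\nu=(\nu/f)b_f-(\nu/e)b_e$. These elements span $\B^{[m]}$. They satisfy $\{e,f\}_\nu+\{f,g\}_\nu=\{e,g\}_\nu$, and vanish when $e$ and $f$ are disjoint.

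Call an edge of $\nu$ \emph{dominant} if it meets every edge of $\nu$. We claim that any two non-dominant edges $e,f$ are joined by a chain of edges of $\nu$, each disjoint from the next. Choose edges $e'$ and $f'$ of $\nu$ disjoint from $e$ and $f$, respectively. If there is no chain, then each of $f,f'$ meets both $e$ and $e'$, so the four edges lie on four vertices. An edge of $\nu$ through a fifth vertex then misses one of $e,e'$ and one of $f,f'$, a contradiction.

Thus $\{e,f\}_\nu=0$ if neither edge is dominant. If all edges are dominant, then $\nu$ is a star. Otherwise, for $e$ dominant, write $\langle\nu;e\rangle=\{e,f\}_\nu$, where $f$ is any non-dominant edge.

The elements $\langle\nu;e\rangle$ span $\B^{[m]}$. Indeed, if $\nu$ is a star, it suffices to consider $\{e,f\}_\nu$ for edges with different outer endpoints. Complete $e,f$ to a non-cyclic triangle with third edge $g$. Multiplying its Yang--Baxter relation by $\nu/ef$ expresses $\{e,f\}_\nu$ in terms of the monomials $\nu g/e$ and $\nu g/f$, which are not stars.

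Now let $e=r_{12}$ be dominant in $\nu$. Each factor of $\nu$ other than $r_{12},r_{21}$ joins a vertex $k\ge3$ to $1$ or to $2$. Let $n_k\ge1$ be the number of factors at $k$. Call an ordered pair $(i,j)$ of distinct vertices $\ge3$ a \emph{brace} if $\nu$ has edges joining $i$ to $1$ and $j$ to $2$. A brace exists exactly when $\nu$ is not a star.

Let $(i,j)$ be a brace, and let $f$ be a factor at a vertex $k\ge3$ other than $i,j$. Suppose that $e,f,f'$ form a non-cyclic triangle. Each of $f,f'$ misses one of the two edges of the brace. So the Yang--Baxter relation, multiplied by $\nu/ef$, reads
\[
\langle\nu;e\rangle=\pm\langle\nu f'/f;e\rangle .
\]
The possible pairs $\{f,f'\}$ are $\{r_{2k},r_{1k}\}$, $\{r_{1k},r_{k2}\}$, and $\{r_{k2},r_{k1}\}$. Hence the factors at any vertex outside a brace may be reassigned at will, at the cost of a sign.

In particular, from the brace $(i,j)$ we can create the brace $(i,k)$ or $(k,j)$. Since $m-2\ge3$, any ordered pair can be made into a brace. Let $\nu^*$ be another monomial with the same $n_k$ and the same exponents of $r_{12},r_{21}$, and with a brace $(i,j)$. Choose a third vertex $k\ge 3$. Create the brace $(k,j)$ and copy the factors of $\nu^*$ at $i$. Then create the brace $(i,k)$ by changing the factors at $k$, and copy those at $j$. Finally, use $(i,j)$ to copy the rest. This shows that $\langle\nu;e\rangle=\pm\langle\nu^*;e\rangle$.

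We are left with one spanning element for each oriented edge $e$, each exponent $a\ge1$ of $e$, each exponent $a'\ge0$ of its reverse, and each choice of the $n_k\ge1$. Their generating function is $m(m-1)x^{m-1}(1+x)$. It remains to see that their images are linearly independent.

If $e$ does not join $1$ and $2$, we may choose $\nu$ to contain an edge disjoint from $\{1,2\}$, and then $\pi_{12}\langle\nu;e\rangle=0$. If $e=r_{12}$ or $r_{21}$, apply $\pi_{12}$ and set all $b_{z_k}$ equal to zero, which kills the relations of $\mathfrak f$. We obtain $\pm w^{a-1}(w')^{a'}\prod z_k^{n_k}\,b_w$ or $\pm(w')^{a-1}w^{a'}\prod z_k^{n_k}\,b_{w'}$, respectively. These are distinct monomials in a free module.
\end{proof}

\section{Four strands: a multigraded quotient}\label{sec:four}

As is customary for $r$-matrices, write $r_{ij}=s_{ij}+\rho_{ij}$, with $s_{ij}=s_{ji}$ and $\rho_{ij}=-\rho_{ji}$. Put
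\[
C_{ijk}=[\rho_{ij},\rho_{ik}]+[\rho_{ij},\rho_{jk}]+[\rho_{ik},\rho_{jk}],\qquad \omega_{ijk}=[s_{ij},s_{ik}].
\]
The six Yang--Baxter relations on three given vertices are equivalent to
\begin{equation}\label{eq:mod}
[s_{ij},\rho_{ik}+\rho_{jk}]=0,\qquad [s_{ij},s_{ik}+s_{jk}]=0,\qquad C_{ijk}+\omega_{ijk}=0 .
\end{equation}
Indeed, they are linearly independent, and lie in the six-dimensional span of \eqref{eq:mod}. Modulo the middle relations, $\omega_{ijk}$ is alternating in its indices, as is $C_{ijk}$. For an even permutation $(i,j,k,l)$ of $[4]$, write
\[
C_l=C_{ijk},\qquad\omega_l=\omega_{ijk},\qquad v_l=\rho_{il}+\rho_{jl}+\rho_{kl}.
\]
The symmetric group permutes the $C_l$ and the $\omega_l$ up to sign.

In this section, we study $\q=\qtr_4/(\omega_1,\dots,\omega_4)$. Let $V_0$ be the span of the $\rho_{ij}$, let $S_0=\Sym V_0$, and let $K_0\subset\bigwedge^2V_0$ be the space of relations of $\tr_4$. A basis of $K_0$ consists of the four $C_l$ and the three brackets of disjoint edges. The algebra $\q$ is obtained from $\tr_4$ by adjoining six commuting generators $s_e$, one for each unoriented edge, where $s_{ij}$ also commutes with
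\[
P_{ij}=\spn\{\rho_{kl},\ \rho_{ik}+\rho_{jk},\ \rho_{il}+\rho_{jl}\}.
\]
For a set $\Sigma$ of edges, put $P_\Sigma=\sum_{e\in\Sigma}P_e$, and define $N_\Sigma$ and $U_\Sigma$ by the exact sequence
\begin{equation}\label{eq:NU}
0\longrightarrow N_\Sigma\longrightarrow S_0\otimes K_0\longrightarrow S_0\otimes(V_0/P_\Sigma)\longrightarrow U_\Sigma\longrightarrow0 .
\end{equation}
Here $K_0$ has degree two, and the middle map sends a bracket to the corresponding element of $S_0\otimes V_0$, with $b_\ell=0$ for $\ell\in P_\Sigma$.

\begin{lem}\label{lem:multi}
The module $\B(\q)$ has a filtration whose quotients are $\B(\tr_4)$ and the modules $U_\Sigma\otimes\C[s_e:e\in\Sigma]$ for $\Sigma\ne\emptyset$, the latter with degrees raised by $|\Sigma|$.
\end{lem}

\begin{proof}
The relations of $\q$ are homogeneous in each $s_e$. Let $\mu\ne1$ be a monomial in the $s_e$, with support $\Sigma$, and put $\sigma_e=(\mu/s_e)b_{s_e}$ for $e\in\Sigma$. In multidegree $\mu$, the relations are generated over $S_0$ by
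\begin{equation}\label{eq:rels}
\sigma_f-\sigma_e,\qquad \mu b_\ell-\ell\sigma_e\quad(\ell\in P_e),\qquad \mu K_0 .
\end{equation}
So all $\sigma_e$ have the same class $\sigma$. Since $\partial\sigma=\mu$, the kernel of $\partial$ is a complement to $S_0\sigma$, and is therefore isomorphic to $\mu\,U_\Sigma$. Now filter by the size of the support.
\end{proof}

\subsection{Two or more edges}\label{sub:two}
Suppose that $\Sigma$ consists of two or three edges of the triangle $123$. Then $V_0/P_\Sigma$ is one-dimensional, with $b_{\rho_{12}}=b_{\rho_{23}}=b_{\rho_{31}}=1$ and $b_{\rho_{i4}}=0$. The image of $K_0$ is spanned by $\rho_{14},\rho_{24},\rho_{34}$.

For $\Sigma=\{12,34\}$, the quotient is again one-dimensional, with $b_{\rho_{13}}=b_{\rho_{24}}=1$, $b_{\rho_{14}}=b_{\rho_{23}}=-1$, and $b_{\rho_{12}}=b_{\rho_{34}}=0$. The brackets of disjoint edges map onto the span of $\rho_{13}-\rho_{24}$ and $\rho_{14}-\rho_{23}$. Modulo these two forms,
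\begin{equation}\label{eq:disj}
C_l\longmapsto-(\rho_{13}+\rho_{23})\qquad\text{for every }l .
\end{equation}
In both cases, $U_\Sigma$ is the coordinate ring of a three-dimensional subspace, generated in degree one, so $\Hilb U_\Sigma=x(1+x)^2$. Up to symmetry, any other $\Sigma$ with $|\Sigma|\ge2$ contains two edges of $123$ and an edge through $4$. Then $P_\Sigma=V_0$ and $U_\Sigma=0$.

\subsection{One edge}
Let $\Sigma=\{12\}$, and use the coordinates
\[
a=\rho_{12},\quad c=\rho_{34},\quad q_k=\rho_{1k}+\rho_{2k},\quad z_k=\tfrac12(\rho_{1k}-\rho_{2k})\qquad(k=3,4).
\]
Then $P_{12}=\spn\{c,q_3,q_4\}$, $v_3=q_3-c$, and $v_4=q_4+c$. Writing $b_k=b_{z_k}$, put
\begin{align*}
A_0&=z_3b_4-z_4b_3,& A_1&=c\,b_a,& A_2&=q_3(b_a+b_3),\\
A_3&=q_4(b_a+b_4),& A_4&=q_4b_3+q_3b_4,& A_5&=q_4b_3+c(b_3+b_4).
\end{align*}
The middle map of \eqref{eq:NU} is given by
\begin{gather*}
[\rho_{12},\rho_{34}]\mapsto-A_1,\qquad C_4\mapsto-A_2,\qquad C_3\mapsto A_3,\qquad C_1+C_2\mapsto A_4-2A_5,\\
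[\rho_{13},\rho_{24}]+[\rho_{23},\rho_{14}]\mapsto-2A_0,\qquad [\rho_{13},\rho_{24}]-[\rho_{23},\rho_{14}]\mapsto-A_4,\\
D_{12}:=C_2-C_1+[\rho_{13},\rho_{24}]+[\rho_{23},\rho_{14}]\mapsto0 .
\end{gather*}
Thus $U=U_{\{12\}}$ has generators $b_a,b_3,b_4$ and relations $A_0,\dots,A_5$. The identity
\begin{equation}\label{eq:tau}
v_4(A_2+A_4)-v_3A_3-(v_3+v_4)(A_1+A_5)=0
\end{equation}
defines an element $\tau\in N_{\{12\}}$ of degree three.

\begin{prop}\label{prop:U}
We have $\Hilb U=3x+9x^2+6x^3+t^2x$. The support of $U$ is the intersection of $L_{12}\cup Q_{12|34}\cup\Delta_{123}\cup\Delta_{124}$ with $\{s=0\}$.
\end{prop}

\begin{proof}
Let $\varepsilon=q_4b_3=-q_3b_4=-c(b_3+b_4)\in U$. The quotient $U/S_0\varepsilon$ is graded by the monomials in $c,q_3,q_4$, and its components are modules over $S_1=\C[a,z_3,z_4]$. The component at $1$ has three generators and the single relation $A_0$. The components at positive powers of $c$, $q_3$, and $q_4$ are $S_1/(z_3+z_4)$, $S_1/(z_4)$, and $S_1/(z_3)$, respectively. The others vanish. So $U/S_0\varepsilon$ has the stated support, and Hilbert series $3x+8x^2+5x^3$.

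From $A_1,A_2,A_3$ we get $cq_3b_3=cq_4b_4=0$ in $U$. It follows that $q_3\varepsilon=c\varepsilon=-q_4\varepsilon$, and that
\[
c^2\varepsilon=cq_3q_4b_3=0,\qquad cz_3\varepsilon=-cq_3z_4b_3=0,\qquad cz_4\varepsilon=cq_4z_3b_4=0 .
\]
Hence $S_0\varepsilon=S_1\varepsilon+\C[a]\,c\varepsilon$, which is supported in $L_{12}$. We show that both summands are free, using the grading by total degree in $c,q_3,q_4$.

In degree one, the relations $A_1,\dots,A_5$ are imposed on an $S_1$-module of rank six. The result has positive rank, while the corresponding part of $U/S_0\varepsilon$ is torsion. So $S_1\varepsilon$ is free.

In degree two, consider the part not involving $a,z_3,z_4$. It has $18$ generators and $15$ relations, which are dependent by \eqref{eq:tau}. Its dimension is thus at least $4$, against $3$ for $U/S_0\varepsilon$. So $c\varepsilon\ne0$. The variable $a$ does not occur in the relations, so it is a nonzerodivisor on $U$. We conclude that $\Hilb S_0\varepsilon=t^2/(1-t)^3+t^3/(1-t)=x^2+x^3+t^2x$.
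\end{proof}

There are $15$ pairs of edges and $4$ triangles. Lemma \ref{lem:multi} and \eqref{eq:small} now yield
\begin{equation}\label{eq:Hq}
\begin{aligned}
H(\q)&=H(\tr_4)+6x\Hilb U+(15x^2+4x^3)\,x(1+x)^2\\
&=26x^2+82x^3+76x^4+23x^5+4x^6+6t^2x^2 .
\end{aligned}
\end{equation}
We also need some information about the kernel. Let $\mathfrak y=(\rho_{14},\rho_{24},\rho_{34})=(c,q_4,z_4)$, and let $\mathfrak m_0$ be the homogeneous maximal ideal of $S_0$.

\begin{lem}\label{lem:N}
In degrees at most three, $N_{\{12\}}$ is generated by $D_{12}$ and $\tau$. The coefficient of $C_4$ in any element of $N_{\{12\}}$ lies in $(v_4)+\mathfrak m_0\,\mathfrak y^2$.
\end{lem}

\begin{proof}
By \eqref{eq:NU} and Proposition \ref{prop:U}, $N_{\{12\}}$ has dimensions $1,7,28$ in degrees $2,3,4$. The multiples of $D_{12}$ and $\tau$ account for dimensions $1,7,27$. Cramer's rule gives a further relation of degree four among $A_0,A_4,A_5$, which does not involve $A_2$. This proves the first claim, and shows that a coefficient of $C_4$ of degree at most two lies in $(v_4)$.

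It remains to show that $f_2\in(v_4)+\mathfrak y^2$ whenever $\sum f_iA_i=0$. The coefficient of $b_a$ gives $f_1c+f_2q_3+f_3q_4=0$, so $f_2=gv_4+g'c$ for some $g,g'\in S_0$. With $\eta^2=0$, substitute
\[
z_4=\eta z_3,\qquad c=-q_4=\eta q_3,\qquad (b_a,b_3,b_4)=(0,1,\eta).
\]
This kills $v_4$ and all $A_i$ with $i\ne2$, and sends $A_2$ to $q_3$. Hence it kills $g'c$, which means that $g'\in\mathfrak y$.
\end{proof}

\section{Four strands: the kernel}\label{sec:kernel}

In this section, we determine the kernel $\Omega$ of $\B(\qtr_4)\to\B(\q)$. It is generated by $\omega_1,\dots,\omega_4$. Let $\YY\subseteq\Omega$ be the submodule generated by the elements $s_{il}\,\omega_l$.

Let $K$ be the space of relations of $\q$. Its quotient by the relations of $\qtr_4$ has basis $\omega_1,\dots,\omega_4$. Denote the resulting map by $\psi\colon S\otimes K\to S^4$. It sends $C_l$ to $-\omega_l$, and sends $[s_e,s_f]$ to $\pm\omega_l$ if $e$ and $f$ span the triangle opposite $l$. It kills the brackets of disjoint edges and the brackets $[s_e,\ell]$ with $\ell\in P_e$. If $Z=\ker(S\otimes K\to S\otimes V)$ is the module of syzygies, then
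\[
\Omega=S^4/\psi(Z).
\]

\begin{lem}\label{lem:syz}
The module $Z$ is generated by the following elements, where $\Sigma$ runs over all sets of edges and $\mu=\prod_{e\in\Sigma}s_e$.
\begin{enumerate}
\item[(a)] The Jacobi identities among three of the $s_e$.
\item[(b)] For each family $(\ell_e\in P_e)_{e\in\Sigma}$ with sum zero, a syzygy of degree $|\Sigma|+1$. Up to sign, its image under $\psi$ is found by writing $\sum\ell_e\sigma_e$ as a combination of the brackets $[s_e,s_f]$.
\item[(c)] For each $h$ in a generating set of $N_\Sigma$, any one syzygy of multidegree $\mu$ whose component in $S\otimes K_0$ is $\mu h$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rels}, the multihomogeneous components of $Z$ depend only on the support of the multidegree, so it suffices to treat squarefree $\mu$. A syzygy consists of $h\in S_0\otimes K_0$, with image $\bar h\in S_0\otimes V_0$, and of elements $\xi_e\in S_0\otimes P_e$ and $f_{ef}\in S_0$, such that
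\[
\bar h+\sum\xi_e=0,\qquad \sum f_{ef}(\sigma_f-\sigma_e)=\sum\partial(\xi_e)\,\sigma_e .
\]
The first equation can be solved for the $\xi_e$ exactly when $h\in N_\Sigma$, and the solution is unique up to $S_0$-combinations of the families in (b). It implies that $\sum\partial\xi_e=0$. So the second equation can then be solved for the $f_{ef}$, uniquely up to (a).
\end{proof}

\subsection{The contribution of a triangle}
We use the following notation on the triangle $123$, with indices taken modulo $3$:
\begin{gather*}
(s_1,s_2,s_3)=(s_{23},s_{31},s_{12}),\qquad(\rho_1,\rho_2,\rho_3)=(\rho_{23},\rho_{31},\rho_{12}),\\
p_i=\rho_{i+1}-\rho_{i+2},\qquad y_i=\rho_{i4},\qquad v=v_4,\qquad\omega=\omega_4 .
\end{gather*}
Then $s_i$ commutes with $P_i=\spn\{p_i,y_i,v\}$, and $\psi[s_i,s_{i+1}]=-\omega$.

We compute the images of the generators in Lemma \ref{lem:syz} when $\Sigma$ consists of two or three edges of this triangle. The families in (b) are spanned by $(v,-v,0)$, $(0,v,-v)$, $(p_1,p_2,p_3)$, and $(y_1,y_2,y_3-v)$. So (a) and (b) give
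\begin{gather}
(s_1+s_2+s_3)\,\omega,\qquad v\,\omega,\label{eq:lin}\\
(s_1p_2-s_2p_1)\,\omega,\qquad(s_1y_2-s_2y_1)\,\omega .\label{eq:quad1}
\end{gather}

For (c), the module $N_\Sigma$ is the same for two edges as for three, so by symmetry we may take $\mu=s_1s_2$. Put $E_i=[y_i,\rho_i]$ and $E=E_1+E_2+E_3$. In \eqref{eq:NU}, the relations $E_1,E_2,E$ map to $y_1,y_2,v$, which form a basis of the image of $K_0$. Hence $N_\Sigma$ is generated by four elements of $K_0$ and three Koszul relations. Two of the former may be taken to be the elements $D_{23}$ and $D_{13}$, which already lift for a single edge. The other two are
\[
C_4=[p_1,p_2],\qquad E_1+E_2-C_3=[y_1,y_2]-[y_1,p_2]-[p_1,y_2].
\]
For the Koszul relations, we use the following identities in $S\otimes V$. They hold for arbitrary $y_1',y_2'\in V$, with $E_i'=[y_i',\rho_i]$:
\begin{equation}\label{eq:ids}
\begin{aligned}
y_2'E_1'-y_1'E_2'&=\rho_3[y_1',y_2']-y_2'[y_1',p_2]+y_1'[p_1,y_2'],\\
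vE_1'-y_1'E&=\rho_3[y_1',v]-v[y_1',p_2]+y_1'\bigl([y_1,p_2]+[p_1,y_2]\bigr),\\
vE_2'-y_2'E&=\rho_3[y_2',v]-v[p_1,y_2']+y_2'\bigl([y_1,p_2]+[p_1,y_2]\bigr).
\end{aligned}
\end{equation}
Take $y_i'=y_i$, and multiply all five equations by $s_1s_2$. By \eqref{eq:swap}, a bracket $[\ell,\ell']$ on the right with $\ell\in P_1$ and $\ell'\in P_2$ contributes $\ell\ell'[s_1,s_2]$, plus relations killed by $\psi$. Note that $v$ lies in both $P_1$ and $P_2$. Modulo $v\omega$, the resulting syzygies have images
\begin{gather}
(p_1p_2-s_1s_2)\,\omega,\qquad (y_1y_2-y_1p_2-p_1y_2)\,\omega+s_1s_2\,\omega_3,\label{eq:quad2}\\
(\rho_1+\rho_2-\rho_3)y_1y_2\,\omega,\qquad y_i(y_1p_2+p_1y_2)\,\omega\quad(i=1,2).\label{eq:cub}
\end{gather}

Let $R=S/(s_{14},s_{24},s_{34})$. Let $\fa\subset R$ be the ideal generated by the coefficients of $\omega$ in \eqref{eq:lin}, \eqref{eq:quad1}, \eqref{eq:quad2}, \eqref{eq:cub}, and their cyclic permutations.

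\begin{lem}\label{lem:a}
The ideal $\fa$ contains $\mathfrak m_0\,\mathfrak y^2$, and
\[
\Hilb(R/\fa)=\frac1{1-t}\left(\frac2{(1-t)^2}-1+2t+4t^2\right)+3t^2+4t^3 .
\]
\end{lem}

\begin{proof}
Let $F$ be the plane spanned by $f_1,f_2,f_3$ with $f_1+f_2+f_3=0$. Modulo the linear forms \eqref{eq:lin}, we may write $s_i=s(f_i)$, $p_i=p(f_i)$, $y_i=y(f_i)$, with $s,p,y$ linear on $F$. There is one further variable, $u=\rho_1$. The products $f_if_j$ with $i<j$ form a basis of $\Sym^2F$. So the eight quadrics are independent, and say that for all $f,f'\in F$,
\begin{gather*}
s(f)p(f')=s(f')p(f),\qquad s(f)y(f')=s(f')y(f),\\
s(f)s(f')=p(f)p(f'),\qquad y(f)y(f')=y(f)p(f')+y(f')p(f).
\end{gather*}
The cubics of the second kind give $y_i^2y_j\in\fa$ for $i\ne j$, and hence $\mathfrak y^3\subset\fa$. Then $y(f)y(f')p(f'')$ is symmetric in $f,f'$ and skew in $f',f''$ modulo $\fa$, so it vanishes. The remaining cubics give $u\,\mathfrak y^2\subset\fa$. Thus $\fa$ is generated by the linear forms, the quadrics, and $\mathfrak m_0\,\mathfrak y^2$.

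The ring $R/(\fa+\mathfrak y^2)$ is a polynomial ring in $u$ over a ring graded by degree in $y$. In degree zero, the latter is the coordinate ring of the two planes $s=\pm p$, with Hilbert series $2/(1-t)^2-1$. In degree one, it has two linear forms $y$, three symmetric products $sy$, and one skew product $py$. The products $ppy$ and $spy$ vanish by the same comparison of symmetries as above, and $ssy=ppy$.

Finally, the image of $\mathfrak y^2$ in $R/\fa$ is spanned by the three products $yy$ and the four symmetric products $syy$, since $ssyy=ppyy=0$. All generators of $\fa$ are even or odd in $s$, and the cubic ones are even. So any relation among these seven products follows from the quadrics. The quadrics vanish for $s=p$, $y=2p$, and this substitution shows that the products are independent.
\end{proof}

\begin{prop}\label{prop:tri}
The module $\Omega/\YY$ is the direct sum of four copies of $R/\fa$, one for each triangle, generated in degree two.
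\end{prop}

\begin{proof}
The quotient of $S^4$ by the elements $s_{il}\omega_l$ is a sum of four copies of $R$. Consider the images there of the generators in Lemma \ref{lem:syz}. If $\Sigma$ is not contained in a triangle, then every term is divisible by some $s_{il}\omega_l$, and the image is zero. If $\Sigma$ consists of two or three edges of a triangle, we obtain exactly the generators of the corresponding copy of $\fa$.

If $|\Sigma|\le1$, the image is $-\mu\sum h_l\omega_l$, where $h_l$ is the coefficient of $C_l$ in an element of $N_\Sigma$. The term with index $l$ vanishes if $\Sigma$ contains an edge through $l$. Otherwise, since $N_\emptyset\subseteq N_{\{e\}}$, Lemmas \ref{lem:N} and \ref{lem:a} show that $h_l$ lies in the corresponding copy of $\fa$.
\end{proof}

\subsection{The remaining submodule}
We now show that $\YY$ has finite length.

\begin{prop}\label{prop:Y}
We have $\Hilb\YY=2t^3+9t^4$.
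\end{prop}

\begin{proof}
By \eqref{eq:jac}, $s_{14}\omega_4=s_{14}[s_{13},s_{23}]=s_{23}[s_{13},s_{14}]=s_{23}\omega_2$. Permuting indices, we see that $s_{il}\omega_l$ depends only on the pair of disjoint edges to which $il$ belongs. So $\YY$ is generated by the elements $Y_i=s_{i4}\omega$, and each of them is a multiple of every $\omega_l$. Also $Y_1+Y_2+Y_3=0$, since $s_{14}+s_{24}+s_{34}$ commutes with $s_1,s_2,s_3$. We refer to these relations, together with \eqref{eq:lin} for the four triangles, as the \emph{linear relations}.

The linear relations make $\YY$ a module over the polynomial ring $\bar S$ in five variables obtained from $S$ by setting
\[
s_{i4}=s_i,\qquad s_1+s_2+s_3=0,\qquad v_1=v_2=v_3=v_4=0 .
\]
They also give $s_iY_j=s_jY_i$. Hence $\dim\YY_3\le2$ and $\dim\YY_4\le9$.

Next we show that $\YY_5=0$. Put $\zeta_i=\frac12(\rho_{i+1}+\rho_{i+2}-\rho_i)$. In $\bar S$, we have $\rho_i=\zeta_{i+1}+\zeta_{i+2}$ and $y_i=p_i=\zeta_{i+2}-\zeta_{i+1}$. The Klein four-group fixes the $s_i$ in $\bar S$, and changes the signs of the $\zeta_i$ in pairs. Since $s_{i4}$ commutes with $s_i$ and $\rho_i$, we may take $y_i'=s_{i4}$ in \eqref{eq:ids} and multiply by $s_1s_2$. By \eqref{eq:jac} and \eqref{eq:swap}, this gives
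\[
\zeta_3\,s_1Y_2=0,\qquad y_1y_2\,Y_i=0\quad(i=1,2).
\]
By symmetry, all products $\rho_{il}\rho_{jl}$ annihilate $\YY$. Since $v_l=0$, so do all the squares $(\zeta_i\pm\zeta_j)^2$, and hence all quadrics in the $\zeta_i$. By \eqref{eq:quad2}, so do all quadrics in the $s_i$. By \eqref{eq:quad1}, so does $s_1y_2-s_2y_1=\sum s_i\zeta_i$, and by changing signs, so does each $s_i\zeta_i$. The elements $s_iY_j$ are spanned by $s_3Y_1$, $s_3Y_2$, and $s_1Y_2$, so they are killed by $\zeta_3$, and likewise by $\zeta_1$ and $\zeta_2$. Thus $\YY_5=0$.

For the lower bounds, let $\Omega^\circ$ be the quotient of $S^4$ by the linear relations, and let $\YY^\circ\subset\Omega^\circ$ be generated by the $Y_i$. The map $\chi\colon\Omega^\circ\to\bar S$ given by $\omega_l\mapsto1$ is well defined, and takes $\YY^\circ$ onto the ideal $(s_1,s_2)$. So $\YY^\circ$ has dimensions $2$ and $9$ in degrees three and four.

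The relations \eqref{eq:quad1} and \eqref{eq:quad2} give $32$ elements of $\Omega^\circ_4$, eight for each triangle. They are independent modulo $\YY^\circ$, by the proof of Lemma \ref{lem:a}. It therefore suffices to show that every other generator of $Z$ of degree at most four maps to zero in $\Omega^\circ$. We go through Lemma \ref{lem:syz}.

(a) For three edges which do not form a triangle, the image is a linear combination of the $Y_i$. Now $\chi\psi[s_e,s_f]$ is, up to a fixed constant, the determinant of the images of $s_e,s_f$ in the plane $\spn\{s_1,s_2\}\subset\bar S$. So $\chi$ kills the image by Cramer's rule, and the image is zero.

(b) For two disjoint edges, the image is zero. For three edges which do not form a triangle, the families form a space of dimension $9-6=3$. It is spanned by families supported on two edges, because the three lines $P_e\cap P_f$ are distinct. They are spanned by $v_1,v_2,v_3$ for the star at $4$, and by $v_1,v_4,v_3+v_4$ for the path $1234$.

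(c) For $\Sigma=\emptyset$, Lemma \ref{lem:N} gives $h_l\in(v_l)$ in these degrees. For $\Sigma=\{12\}$, we need only $D_{12}$ and $\tau$. The first gives $s_{12}(\omega_1-\omega_2)=0$. The second gives a combination of $v_3\omega_3$, $v_4\omega_4$, and $(v_3+v_4)Y_3$, all of which vanish. For $\Sigma=\{12,34\}$, the $h_l$ are constants, and their sum is zero by \eqref{eq:disj}. The four elements $s_{12}s_{34}\omega_l$ are equal, so the image again vanishes.
\end{proof}

\section{Chen ranks and resonance varieties}\label{sec:proofs}

By Proposition \ref{prop:cayley}, the Chen ranks are the coefficients of the series \eqref{eq:cross}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
From \eqref{eq:small}, we find $c_2=0$, $c_3=2x^2+x^3$, and $c_4=9x^3+6x^4$. Proposition \ref{prop:five} then gives
\[
H(\tr_n)=\sum_{m\ge2}\binom nm\binom m2x^{m-1}-\binom n2x+\binom n3(x^3-x^2)+\binom n4(3x^3+6x^4).
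\]
The sum over $m$ equals $\binom n2\,t/(1-t)^{n-1}$. Now take the coefficient of $t^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Propositions \ref{prop:tri} and \ref{prop:Y} give
\[
H(\qtr_4)=H(\q)+4t^2\Hilb(R/\fa)+2t^3+9t^4 .
\]
We have $c_2=x^2$ and $c_3=H(\qtr_3)-3x^2$. By \eqref{eq:small}, \eqref{eq:Hq}, and Lemma \ref{lem:a},
\begin{align*}
c_4&=H(\qtr_4)-4H(\qtr_3)+6x^2\\
&=30x^3+36x^4+3x^5+6t^2x^2+10t^3+45t^4+40t^5+\frac{24\,t^6}{1-t}.
\end{align*}
Since $\sum_{m\ge2}\binom nm m(m-1)x^{m-1}(1+x)=n(n-1)\,t/(1-t)^n$, Proposition \ref{prop:five} yields
\[
H(\qtr_n)=\frac{n(n-1)\,t}{(1-t)^n}+\sum_{m=2}^4\binom nm\bigl(c_m-m(m-1)x^{m-1}(1+x)\bigr).
\]
For $m=2,3,4$, the coefficient of $t^k$ in the last bracket is $-(k+1)$, $\alpha_k$, and $\beta_k$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:multi}, \S\ref{sub:two}, and Proposition \ref{prop:U}, the support of $\B(\q)$ is the union of $\TT_{1234}$ and the subspaces $L_{ij}$, $Q_{ij|kl}$, $\Delta_{ijk}$. By Propositions \ref{prop:tri} and \ref{prop:Y}, the support of $\Omega$ lies in the union of the $\Delta_{ijk}$, because $\mathfrak y^3\subset\fa$. This settles the case $n=4$.

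In general, filter $\B(\g_n)$ by the submodules $\bigoplus_{|I|\ge m}\B^I$. The contribution of $\B^I$ to the support is covered by the case $n=4$ if $|I|\le4$. If $|I|\ge5$, it lies in the union of the $L_{ij}$, respectively the $L_{ij}^+$, by Proposition \ref{prop:five}. Conversely, each of the listed varieties lies in the support of a quotient of $\B(\g_n)$, given either by some $\pi_{ij}$ or by forgetting all but four strands. The assertion about characters is part of Proposition \ref{prop:cayley}.
\end{proof}

\begin{remark}\label{rem:fail}
The component $L_{12}$ of $\RR^1(vP_4)$ meets $\Delta_{123}$ in dimension three. It is not isotropic, because of the relation $[z_3,z_4]=0$. It is also not reduced, for the scheme structure given by the annihilator of $\B(\qtr_4)$. Indeed, $q_4$ vanishes on $L_{12}$, while the element $\varepsilon=q_4b_3$ from the proof of Proposition \ref{prop:U} survives at the generic point of $L_{12}$.
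\end{remark}

\end{document}
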